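\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\oy}{\overline{y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Partitions in high dimension]{Enumeration of partitions in high dimension and the sign of MacMahon's discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

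\begin{abstract}
Let $p^n_d$ be the number of $(n-1)$-dimensional partitions of size $d$. We determine the asymptotics of $\log p^n_d$ as $n\to\infty$, with no restriction on $d$. For $d>n$ we show that $p^n_d$ equals one explicit binomial coefficient, up to a factor $\exp o(d^{1-1/n})$. The growth rate undergoes infinitely many phase transitions. As an application we describe the sign of the error in MacMahon's formula, a problem raised by Atkin, Bratley, Macdonald and McKay in 1967. The formula first underestimates $p^n_d$ at $d\sim n\log n$, and it last overestimates it when $\log d$ has order $(\log n)^3/\log\log n$. We also prove, after correcting an index, a conjecture of Graffeo, Monavari, Moschetti and Ricolfi on the refined MacMahon numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
An \emph{$(n-1)$-dimensional partition} of size $d$ is a downward closed set of $d$ points of $\BN^n$. Let $p^n_d$ be their number. MacMahon guessed that $p^n_d$ is equal to the integer $\pi^n_d$ defined by
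\begin{equation}\label{eq:macmahon}
F_n(t)=\sum_{d\ge0}\pi^n_dt^d=\prod_{m\ge1}(1-t^m)^{-\binom{m+n-3}{m-1}}.
\end{equation}
The guess is right for $n\le3$ and wrong for every $n\ge4$ \cite{Atkin}, and no replacement has been found. Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR} study the numbers $p^n_d$ in all dimensions at once, and compute them for $d\le 30$. We keep their point of view and address two questions which such data cannot decide. How large is $p^n_d$, as a function of both variables? And when is it smaller than $\pi^n_d$?

For fixed $n$, Bhatia, Prasad and Arora \cite{BPA} proved that $\log p^n_d$ has order $d^{1-1/n}$. Bounds with explicit dependence on $n$ were given by Cohen, Migliorati and Nobile \cite{CMN}, by Dai, Prymak, Shadrin, Temlyakov and Tikhonov \cite{DPSTT}, and by Yeliussizov \cite{Yel}. Oganesyan \cite{Ogan} treated the two ends of the range. She found the asymptotics of $\log p^n_d$ for $d\le n^{1+o(1)}$, and proved that
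\[
1<\frac{\log p^n_d}{d^{1-1/n}}<7200\qquad\text{for }d\ge(30n)^{2n^2}.
\]
In this paper we find the asymptotics in the whole range of $d$, as $n\to\infty$. Our method needs the dimension to be large, and it does not give asymptotics in a fixed dimension.

\subsection{Partition counting: reduction to a core}
Let $G(j)=G_n(j)$ be the largest number of minimal generators of a monomial ideal of colength $j$ in $n$ variables. There is a classical closed formula for it, recalled in Theorem \ref{thm:macaulay}. Adjoining any $d-j$ of these generators to the corresponding partition gives a partition of size $d$. Hence
\[
p^n_d\ \ge\ b^n_d:=\max_{1\le j\le d}\binom{G_n(j)}{d-j}.
\]
Our main result says that this bound is essentially sharp.

\begin{thm}\label{thm:A}
As $n\to\infty$, uniformly in $d>n$,
\[
\log p^n_d=\log b^n_d+o\big(d^{1-1/n}\big).
\]
\end{thm}

To make the leading term explicit, define the \emph{level} $k$ of $d$, and the ratio $c$, by
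\begin{equation}\label{eq:level}
\binom{n+k-1}{n}\le d<\binom{n+k}{n},\qquad c=\frac kn .
\end{equation}
Let $\sigma(c)$ be the unique positive solution of $c\,\sigma=\log(1+e^{-\sigma})$.

\begin{thm}\label{thm:B}
Let $n\to\infty$ and $d=d(n)\ge2$.
\begin{enumerate}
\item If $\log d/\log n\to\alpha\in[a-1,a]$, where $a\ge1$ is an integer, then
\[
\log p^n_d\sim\max\Big(a-\alpha,\ \frac{\alpha}{a}\Big)\,(d-1)\log n .
\]
\item If $\log d/\log n\to\infty$, then $\log p^n_d\sim\sigma(c)\,d$.
\end{enumerate}
\end{thm}

The case $\alpha\le1$ is due to Oganesyan. The coefficient in (1) is a sawtooth function of $\alpha$. It equals $1$ at the integers and has a local minimum at each $\alpha=a^2/(a+1)$. At these minima almost all the boxes of a random partition jump from degree $a$ to degree $a+1$, see Corollary \ref{cor:typical}. When $c\to0$, Theorem \ref{thm:A} is much finer than Theorem \ref{thm:B}, since it determines $(p^n_d)^{1/d}$ up to a factor $1+o(1)$. We need this precision in Theorem \ref{thm:C} below.

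To prove the upper bounds we find inside each partition $\lambda$ a subpartition, its \emph{core}, which has few possibilities and which controls almost all the positions available to the other boxes of $\lambda$. Encodings of this kind go back to Kleitman's work on Dedekind's problem \cite{Kleitman}. See \cite{PZ,FRT} for partitions in a fixed box, and \cite{HMS} for the use of cores of low entropy in large deviations. In our problem there is no ambient box, and the shape and position of the core are unknown. The estimates of Section \ref{sec:higher} deal with this.

\subsection{MacMahon's discrepancy}
Following \cite{Atkin,GMMR}, write
\begin{equation}\label{eq:refined}
p^n_d=\sum_{r=0}^{d-1}\binom nr y^r_d,\qquad \pi^n_d=\sum_{r=0}^{d-1}\binom nr\oy^r_d,\qquad e^r_d=\oy^r_d-y^r_d .
\end{equation}
Here $y^r_d$ counts the partitions in $\BN^r$ which contain all the unit vectors. The question whether the \emph{discrepancy} $e^r_d$ is always nonnegative was raised in \cite{Atkin}. In \cite[Sec.~6.1]{GMMR} this is checked for $d-r\le19$ and $r\le10^3$, and eventual positivity for fixed $d-r$ is deduced from a conjecture. On the other hand, the lower bounds of \cite{DPSTT,Yel} show that $p^n_d>\pi^n_d$ for fixed $n\ge8$ and $d\gg0$, so negative values do occur. We locate them. For $a\ge1$ set
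\[
d_a=\Big\lfloor \frac{n^a\log n}{a!}\Big\rfloor .
\]

\begin{thm}\label{thm:C}
There are absolute constants $C_1,C_2>0$ with the following property. Fix $A\ge1$ and $\varepsilon>0$, and let $n$ be large enough.
\begin{enumerate}
\item Suppose that $d\le n^A$ and that $|d/d_a-1|\ge\varepsilon$ for all $1\le a\le A$. Then $\pi^n_d>p^n_d$ if $d\ge6$, and $e^n_d>0$ if $d\ge n+2$.
\item If $d=d_a$ with $1\le a\le A$, then $\pi^n_d<p^n_d$ and $e^n_d<0$.
\item We have $\pi^n_d>p^n_d$ and $e^n_d>0$ for some $d$ with $\log d\ge C_1(\log n)^3/\log\log n$.
\item We have $\pi^n_d<p^n_d$ and $e^n_d<0$ for all $d$ with $\log d\ge C_2(\log n)^3/\log\log n$.
\end{enumerate}
\end{thm}

Thus the first negative value occurs at $d\sim n\log n$, and the number of sign changes tends to infinity with $n$. In Example \ref{ex:explicit} we check that $e^{300}_{1591}<0$. The proof of Theorem \ref{thm:C} uses a combinatorial model for $\oy^r_d$, which also gives the first assertion of our last result.

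\begin{thm}\label{thm:D}
All the integers $\oy^r_d$ are nonnegative. For every $s\ge1$ there is a polynomial $\overline{\mathsf y}_s(w)$ of degree at most $\binom{s+4}{2}-7-s$ such that
\[
\sum_{i\ge0}\oy^{\,i+1}_{i+s+2}\,w^i=\frac{\overline{\mathsf y}_s(w)}{\prod_{i=1}^{s+1}\prod_{j=1}^i(1-jw)} .
\]
\end{thm}

This is \cite[Conj.~6.2]{GMMR}, except that the outer product there stops at $s$. The change is necessary already for $s=1$, see \eqref{eq:firstdiagonal}.

\subsection{Geometry}
The number $p^n_d$ is the Euler characteristic of the Hilbert scheme $\operatorname{Hilb}^d(\mathbb A^n)$. Let $\mathfrak m$ be the ideal of the origin, and let $K$ be a monomial ideal of colength $j$ with $g$ generators. The ideals of colength $d$ between $\mathfrak mK$ and $K$ form a Grassmannian, of Euler characteristic $\binom{g}{d-j}$. Theorem \ref{thm:A} says that a single such Grassmannian accounts for the Euler characteristic of the whole Hilbert scheme, up to the stated error.

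\section{Background and notation}

\subsection{Conventions}
Asymptotic notation refers to a sequence of pairs $(n,d)$ with $n\to\infty$, and $n$ is assumed large in all estimates. A statement is uniform in $d$ if it holds along every such sequence, so we may pass to subsequences freely. The letters $k$ and $c$ are as in \eqref{eq:level}, and
\[
\ell=\log n,\qquad S=d/c .
\]
Note that $k\to\infty$ if and only if $\log d/\ell\to\infty$. We use the standard estimates
\begin{align}
\sum_{i\le u}\binom Mi&\le q^{-u}(1+q)^M\le q^{-u}e^{qM}&&(0<q\le1),\label{eq:chernoff}\\
\log\binom Mu&=u\log\frac{eM}{u}+O\Big(\frac{u^2}{M}+\log 2u\Big)&&(1\le u\le M/2).\label{eq:stirling}
\end{align}

\subsection{Higher dimensional partitions}
We give $\BN^n$ the componentwise order and denote the unit vectors by $\ee_i$. The points of a partition are its \emph{boxes}. The \emph{degree} of $x\in\BN^n$ is $\sum x_i$, and its \emph{lower neighbours} are the points $x-\ee_i$ which lie in $\BN^n$. We write $x^\perp=\{x'\in\BN^n: x'\le x\}$. A \emph{generator} of a partition $\lambda$ is a minimal point of $\BN^n\setminus\lambda$, and $g(\lambda)$ is the number of generators. Thus $G(j)=\max_{|\lambda|=j}g(\lambda)\le nj$.

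There are $N_a(m)=\binom{m+a-1}{a}$ points of degree $a$ in $\BN^m$. We write $N_a=N_a(n)$, and for $a\ge1$ we put
\begin{equation}\label{eq:Na}
N_{<a}=\sum_{i<a}N_i=\binom{n+a-1}{n}=\frac anN_a\ \ge\ \Big(\frac na\Big)^{a-1}.
\end{equation}
An integer $j$ has level $a$ if $N_{<a}\le j<N_{<a+1}$.

\begin{lemma}\label{lem:scan}
Let $\mu$ be a partition of size $j$. The number of partitions $\lambda\supset\mu$ of size $d$ with $g(\lambda)\le g$ is at most $\binom{g+d}{d-j}$.
\end{lemma}

\begin{proof}
Scan $\BN^n\setminus\mu$ in a fixed order refining the degree. Whenever all lower neighbours of a point are known to lie in $\lambda$, ask whether the point lies in $\lambda$. There are $d-j$ positive answers and $g(\lambda)$ negative ones. The string of answers, padded with negative ones to length $g+d$, determines $\lambda$.
\end{proof}

\subsection{Generators of monomial ideals}
For $a\ge1$, every $h\in\BN$ is uniquely a sum $h=\sum_{i=1}^aN_i(m_i)$ with $m_a\ge\dots\ge m_1\ge0$. One sets $h^{\langle a\rangle}=\sum_{i=1}^aN_{i+1}(m_i)$. We quote two classical results.

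\begin{theorem}\label{thm:macaulay}\leavevmode
\begin{enumerate}
\item \textup{(Macaulay \cite{Macaulay}, see \cite[Sec.~4.2]{BH}.)} Let $H\subset\BN^n$ consist of $h$ points of degree $a\ge1$. At most $h^{\langle a\rangle}$ points of degree $a+1$ have all their lower neighbours in $H$. Equality holds if $H$ consists of the $h$ lexicographically smallest points of degree $a$.
\item \textup{(\cite{Berman,ERV}.)} If $j=N_{<a}+h$ with $0\le h\le N_a$, then
\begin{equation}\label{eq:G}
G(j)=N_a-h+h^{\langle a\rangle}=\frac naN_{<a}+\sum_{i=1}^a\frac{m_i-1}{i+1}N_i(m_i).
\end{equation}
The maximum is attained by the partition formed by all points of degree less than $a$ and the $h$ smallest points of degree $a$.
\end{enumerate}
\end{theorem}

In particular $G$ is nondecreasing. We shall use the bounds
\begin{equation}\label{eq:mac}
h^{\langle a\rangle}\le\frac{m+a}{a+1}\,h\quad\text{if }h\le N_a(m),\qquad\qquad h^{\langle a\rangle}\le2h^{1+1/a}.
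\end{equation}
For the first, take an extremal set $H\subset\BN^m$, and let each of the $h^{\langle a\rangle}$ points $x$ above it send weight $x_i$ to $x-\ee_i$. Each of them sends $a+1$ in total, and each point of $H$ receives at most $m+a$. For the second, we may assume $h\ge2$ and take $m$ minimal, so that $h>N_a(m-1)\ge((m+a-2)/a)^a$.

\begin{lemma}\label{lem:G}
If $j$ has level $a\le n/400$, then
\[
\max\Big(N_a,\frac{j^{1+1/a}}{16}\Big)\le G(j)\le N_a+2j^{1+1/a}\qquad\text{and}\qquad G(j)\le200\,G(\lceil j/2\rceil).
\]
\end{lemma}

\begin{proof}
The upper bound and the inequality $G(j)\ge N_a$ follow from \eqref{eq:G} and \eqref{eq:mac}. If $j^{1/a}<20$, then $a=1$ by \eqref{eq:Na}, and $j^2\le N_1$. Otherwise let $m<n$ be maximal with $\binom{m+a}{a}\le j$. Then $j\le(e(m+1+a)/a)^a$, whence $m\ge aj^{1/a}/4$ and $\binom{m+a}a\ge j/2$. The points of degree at most $a$ in $\BN^m$ form a partition of size at most $j$, with at least $\frac m{a+1}\binom{m+a}{a}\ge j^{1+1/a}/16$ generators.

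The level of $\lceil j/2\rceil$ is $a$ or $a-1$. In the first case the last assertion follows from the bounds just proved. In the second case $G(\lceil j/2\rceil)\ge j^{a/(a-1)}/64$, and $j^{a/(a-1)}\ge\max(N_a,j^{1+1/a})$ by \eqref{eq:Na}.
\end{proof}

\section{Higher generators}\label{sec:higher}

In this section we bound the number of points which lie just outside a partition.

\begin{definition}
Let $\mu$ be a partition. The \emph{gain} of $x\in\BN^n$ over $\mu$ is $|x^\perp\setminus\mu|$. For an integer $L\ge1$, let $\Gamma_L(\mu)$ be the set of points $x\notin\mu$ of gain at most $L$.
\end{definition}

Thus $\Gamma_1(\mu)$ is the set of generators. Throughout the section $|\mu|\le d$ and $R=2nL(n+k)$. On a line parallel to an axis, the points of $\Gamma_L(\mu)$ are among the first $L$ points outside $\mu$. If one of them has coordinate at least $R$ along the line, the line contains at least $R-L$ boxes of $\mu$. Therefore
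\begin{equation}\label{eq:far}
\#\{x\in\Gamma_L(\mu):\ \max_ix_i\ge R\}\le\frac{nLd}{R-L}\le\frac Sn .
\end{equation}

\begin{lemma}\label{lem:sharp}\leavevmode
\begin{enumerate}
\item If $k\le n^{1-\gamma}$ for a fixed $\gamma>0$, and $L=o(k)$, then $|\Gamma_L(\mu)|\le3S$.
\item If $k\ge n^{1-o(1)}$ and $L=\lceil n^{1/3}\rceil$, then $|\Gamma_L(\mu)|\le|\mu|/c+3n^{-1/3}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\notin\mu$, let $w(x)$ be the sum of the coordinates $x_i$ for which $x-\ee_i\in\mu$. Such an $x_i$ is the number of boxes of $\mu$ on the line through $x$ parallel to $\ee_i$. Hence $\sum_{x\notin\mu}w(x)=n|\mu|$. Fix an integer $t\in[k/2,k]$. At most $n|\mu|/t$ points have $w(x)\ge t$.

Now let $x\in\Gamma_L(\mu)$ have $w(x)<t$ and all coordinates less than $R$. It has fewer than $L$ lower neighbours outside $\mu$. So there is a set of $L$ indices outside which the coordinates of $x$ add up to at most $t-1$. Choose this set, then the coordinates outside it, then all but one of the coordinates inside it. At most $L$ values remain for the last coordinate. The number of such $x$ is therefore at most
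\[
n^L\binom{t-1+n-L}{n-L}R^{L-1}L\le n^L\Big(\frac{2n}{n+k}\Big)^{L}N_{<t}\,R^{L-1}L\le(4n^4)^L\,\frac{N_{<t}}{c}.
\]
Since $N_{<i}/N_{<i+1}=i/(n+i)$, we have $N_{<t}\le d\,(k/(n+k))^{k-t}$. Together with \eqref{eq:far} this gives
\[
|\Gamma_L(\mu)|\le\frac{n|\mu|}{t}+\frac Sn+(4n^4)^L\Big(\frac k{n+k}\Big)^{k-t}S .
\]
For (1) take $t=\lceil k/2\rceil$, so that the last term is $o(S)$. For (2) take $t=\lceil(1-n^{-1/3})k\rceil$, so that the last term is at most $S\exp(-n^{2/3-o(1)})$.
\end{proof}

For larger $L$ we need a bound which grows more slowly than $L$.

\begin{lemma}\label{lem:rough}
If $k\ge n^{1-o(1)}$ and $n^{1/3}\le L\le2(n+k)^4$, then $|\Gamma_L(\mu)|\le L^{1/4}S$.
\end{lemma}

\begin{proof}
Set
\[
t=\lceil cL^{-1/8}\rceil,\qquad r=\lceil L^{1/100}n^{-1/2}\rceil,\qquad u=\lceil n^{1-10^{-4}}\rceil .
\]
We have $r\le t$. Indeed, if $r>1$ then $L>n^{50}$, and then $L\le2(n+k)^4$ forces $c\ge L^{1/5}$. Call a coordinate \emph{big} if it is at least $2t-1$. By \eqref{eq:far}, it is enough to count the points of $\Gamma_L(\mu)$ whose coordinates are all less than $R$.

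\underline{Step I.} Consider the points $x$ with at least $u$ big coordinates. For a set $T$ of $100$ indices write $\ee_T=\sum_{i\in T}\ee_i$. Suppose that the coordinates of $x$ in $T$ are big and that $x-r\ee_T\notin\mu$. Then the $r^{100}\ge Ln^{-50}$ points $x-\sum_{i\in T}v_i\ee_i$, with $1\le v_i\le r$, lie in $x^\perp\setminus\mu$. Different sets $T$ give different points, so this happens for at most $n^{50}$ sets. Hence there are at least $\frac12\binom u{100}$ sets $T$ on which $x$ is big and for which $x-r\ee_T\in\mu$.

Conversely, fix $T$. A line parallel to $\ee_T$ contains at most $r$ points $x\notin\mu$ with $x-r\ee_T\in\mu$. If one of them is big on $T$, the line contains at least $2t-r\ge t$ boxes of $\mu$. So each $T$ serves at most $rd/t$ points. By double counting, the number of points in this step is at most
\[
2\binom n{100}\binom u{100}^{-1}\frac{rd}t\le6n^{1/100}L^{1/100+1/8}S\le L^{1/5}S .
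\]

\underline{Step II.} The number of points with fewer than $u$ big coordinates is at most
\[
\binom nu(2t-1)^{n-u}R^{u-1}L .
\]
We claim that this is at most $S$. If $t=1$, then $r=1$, so $L\le n^{50}$ and $c\le n^7$. The expression is then $n^{O(u)}$, whereas $S\ge n^{-7}2^{\min(k-1,n)}$. If $t>1$, then $c>1$, $2t-1\le3cL^{-1/8}$ and $R\le4L^7c$. The expression is then at most
\[
6^nL(4L^7)^uL^{-(n-u)/8}c^{n-1}\le c^{n-1},
\]
and $c^{n-1}\le S$ because $d\ge k^n/n!\ge c^n$.
\end{proof}

\section{Counting partitions}

We first evaluate the lower bound $b^n_d$. We then prove the matching upper bound, separately for $k\ge n^{1-o(1)}$ and for $k\le n^{1-\gamma}$.

\subsection{The lower bound}
Set $\Lambda=\log(G(d)/d)$. If $k=o(n)$, Lemma \ref{lem:G} gives
\begin{equation}\label{eq:Lambda}
\Lambda=\max\Big(\log\frac{N_k}d,\ \frac{\log d}k\Big)+O(1)\ \ge\ \frac12\log\frac1c-O(1).
\end{equation}

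\begin{prop}\label{prop:leading}
If $d\ge2$ and $k=o(n)$, then $\log p^n_d\sim\log b^n_d\sim(d-1)\Lambda$.
\end{prop}

\begin{proof}
Lemma \ref{lem:scan} with $\mu=\{0\}$ gives $\log p^n_d\le(d-1)\Lambda+O(d)$, and $\Lambda\to\infty$. If $d$ is bounded, we conclude by $b^n_d\ge\binom n{d-1}$. If $d\to\infty$, fix $i$ and take $j=\lceil2^{-i}d\rceil$. Then $G(j)\ge200^{-i}G(d)$, so $\log b^n_d\ge(d-j)(\Lambda-i\log200)$. Now let $i\to\infty$.
\end{proof}

\begin{prop}\label{prop:lower}
If $k/\ell\to\infty$, then both $\log b^n_d$ and $\log y^n_d$ are at least $\sigma(c)d-O(d\ell/k)$, with an absolute implied constant.
\end{prop}

\begin{proof}
Put $\eta=10\ell/\min(k,n)$, which tends to $0$. Let $d/(n+1)\le j\le d$, and expand $j$ as in \eqref{eq:G}, where now $a\le k$. The terms $N_i(m_i)$ with $m_i\le(1-\eta)n$ add up to at most
\[
\binom{\lfloor(1-\eta)n\rfloor+k}{k}\le\binom{n+k}k(1+c)^{-\eta n}\le(n+1)d\,2^{-10\ell}\le\frac d{n^3}.
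\]
All other terms in \eqref{eq:G} have coefficient at least $((1-\eta)n-1)/(k+1)$. Hence $G(j)\ge(1-O(\eta))j/c$.

Write $\sigma=\sigma(c)$, and set
\[
\rho=\frac1{1+e^\sigma},\qquad M=\frac d{c+\rho},\qquad u=\lfloor\rho M\rfloor,\qquad j=d-u .
\]
Then $j\ge cM\ge d/(n+1)$, so $G(j)\ge(1-O(\eta))M$. As $\rho\le1/2$, Stirling's formula gives
\[
\log\binom{G(j)}u\ge M\big(-\rho\log\rho-(1-\rho)\log(1-\rho)\big)-O(\eta u+\log M).
\]
The bracket equals $\rho\sigma+\log(1+e^{-\sigma})=(\rho+c)\sigma$, so the main term is $\sigma d$. The error is $O(d\ell/k)$, because $u\le d/(1+c)$, $\log M=O(n+k)$ and $d\ge\binom{n+k-1}3$. Finally $j>n$, so the extremal partition of size $j$ contains all unit vectors. The bound therefore applies to $y^n_d$ as well.
\end{proof}

\subsection{Large level}

\begin{prop}\label{prop:large}
If $k\ge n^{1-o(1)}$, then $\log p^n_d\le\sigma(c)d+O(n^{-1/5}S)$.
\end{prop}

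\begin{proof}
Let $L_i=2^i\lceil n^{1/3}\rceil$, and let $L_v$ be the first of these numbers which is at least $(n+k)^4$. Given a partition $\lambda$ of size $d$, start from $\mu=\varnothing$ and perform rounds $i=v,v-1,\dots,0$. In round $i$, as long as some $x\in\lambda$ has gain greater than $L_i$ over $\mu$, select such an $x$ and replace $\mu$ by $\mu\cup x^\perp$. At the end of round $i$ we have
\[
\mu\subset\lambda\subset\mu\cup\Gamma_{L_i}(\mu).
\]

We count the possibilities for the final $\mu$. In round $v$ at most $d/L_v$ points of $[0,d)^n$ are selected. Since $d\le2^{n+k}$, this can be done in at most $e^{S/n}$ ways. In round $i<v$ all new boxes lie in $\Gamma=\Gamma_{2L_i}(\mu)$, where $\mu$ is the outcome of the previous round. So at most $|\Gamma|/L_i$ points of $\Gamma$ are selected. By \eqref{eq:chernoff} and Lemma \ref{lem:rough}, the logarithm of the number of choices is at most
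\[
\frac{|\Gamma|}{L_i}\log(eL_i)\le2L_i^{-3/4}\log(eL_i)\,S .
\]
Summing over $i$, there are at most $\exp(n^{-1/5}S)$ final partitions $\mu$.

Fix one of them. By \eqref{eq:chernoff} with $q=e^{-\sigma}$, and by Lemma \ref{lem:sharp}(2), the number of choices for $\lambda$ is at most
\[
\binom{|\Gamma_{L_0}(\mu)|}{d-|\mu|}\le\exp\big(\sigma(d-|\mu|)+c\sigma|\Gamma_{L_0}(\mu)|\big)\le\exp\big(\sigma d(1+3n^{-1/3})\big).
\]
We conclude because $\sigma d\le S\log2$.
\end{proof}

\subsection{Cores}
When $k\le n^{1-\gamma}$, a typical box contributes an amount of order $\log n$ to $\log p^n_d$. We shall find a core whose boxes contribute much less, and which accounts for almost all the generators.

\begin{lemma}\label{lem:core}
Let $L,T\ge1$, and assume that $|\Gamma_L(\mu)|\le3S$ whenever $|\mu|\le d$. One can assign to each partition $\lambda$ of size $d$ a nonempty partition $\mu\subset\lambda$, called its core, so that $g(\lambda)\le g(\mu)+S/T$, and so that the number of cores of size $j$ is at most
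\[
\big(n^{3/L}LT^2\big)^j\exp(4d/n+3d/T).
\]
\end{lemma}

\begin{proof}
\underline{Step I.} Let $\lambda^+$ be the partition formed by $\lambda$ and its generators. Start from $\mu_0=\{0\}$ and scan $\BN^n$ in a fixed order refining the degree. If the current point $x$ has gain greater than $L$ over $\mu_0$, and some lower neighbour of $x$ has gain at most $L$, ask whether $x\in\lambda^+$. If so, adjoin $x^\perp\setminus\{x\}$ to $\mu_0$. This adds at least $L$ boxes, all of them in $\lambda$.

By induction along the scan, each point of $\lambda^+$ has gain at most $L$ once it has been scanned. Hence, at the end, all generators of $\lambda$ lie in $\Gamma_L(\mu_0)$. Gains never increase, so each point asked about has a lower neighbour in the final set $\mu_0\cup\Gamma_L(\mu_0)$. There are thus at most $n(d+3S)\le4n^2d$ questions, and at most $|\mu_0|/L$ positive answers. The answers determine $\mu_0$. By \eqref{eq:chernoff} with $q=n^{-3}$, at most $n^{3j/L}e^{4d/n}$ partitions $\mu_0$ of size at most $j$ arise.

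\underline{Step II.} Call a point outside $\mu_0$ \emph{heavy} if it is a lower neighbour of at least $S/(dT)$ points of $\Gamma_L(\mu_0)$. This notion depends only on $\mu_0$. A point of $\Gamma_L(\mu_0)$ has fewer than $L$ lower neighbours outside $\mu_0$, so there are at most $3LTd$ heavy points. Let $\mu$ be the union of $\mu_0$ and the sets $x^\perp$, for all heavy $x\in\lambda$. By \eqref{eq:chernoff} with $q=1/(LT^2)$, each $\mu_0$ gives rise to at most $(LT^2)^je^{3d/T}$ cores of size $j$.

A generator of $\lambda$ which is not a generator of $\mu$ has a lower neighbour in $\lambda\setminus\mu$, and this neighbour is not heavy. So there are at most $d\cdot S/(dT)$ such generators.
\end{proof}

\begin{prop}\label{prop:core}
Assume that $k\ge2$ is constant, or that $k\to\infty$ and $k\le n^{1-\gamma}$ for a fixed $\gamma>0$. Fix $\varepsilon>0$. For every small enough $\delta>0$, one can assign to each partition $\lambda$ of size $d$ a nonempty partition $\mu\subset\lambda$ with
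\[
g(\lambda)\le g(\mu)+n^{-\delta}G(d),
\]
in such a way that at most $n^{\varepsilon j}e^{o(d)}$ partitions $\mu$ of size $j$ arise, uniformly in $j$.
\end{prop}

\begin{proof}
Suppose that $k\to\infty$. Lemma \ref{lem:G} and \eqref{eq:Na} give $G(d)\ge n^{-1/k}S/16$. By Lemma \ref{lem:sharp}(1) we may apply Lemma \ref{lem:core} with $L=\lceil6/\varepsilon\rceil$ and $T=n^{2\delta}$. This proves the claim for $\delta<\varepsilon/8$.

Suppose that $k$ is constant, and let $\delta<\min(1,\varepsilon)/(k^2+k)$. Let $h_i$ be the number of boxes $x\in\lambda$ of degree $k$ with $x_i>0$, so that $\sum h_i\le kd$. Set
\[
W=\{i:\ h_i\ge d^{1-1/k}n^{-k\delta}\},\qquad\text{so that}\qquad |W|\le kd^{1/k}n^{k\delta}.
\]
Let $\mu$ consist of the boxes of $\lambda$ of degree less than $k$, together with those of degree $k$ supported in $W$. A generator $x$ of $\lambda$ is a generator of $\mu$ unless it has degree at least $k+2$, or it has degree $k+1$ and $x_i>0$ for some $i\notin W$.

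By Theorem \ref{thm:macaulay}(1) and \eqref{eq:mac}, there are at most $2d^{1+1/(k+1)}$ generators of the first kind. For one of the second kind, all lower neighbours of $x-\ee_i$ are among the $h_i$ points $x'$ of degree $k-1$ with $x'+\ee_i\in\lambda$. So their number is at most
\[
\sum_{i\notin W}2h_i^{1+1/(k-1)}\le2k\,d^{1+1/k}n^{-k\delta/(k-1)} .
\]
Both bounds are $o(n^{-\delta}G(d))$, since $d>n$ and $G(d)\ge d^{1+1/k}/16$.

Finally, there are $e^{o(d)}$ choices for $W$, because $|W|\ell=o(d)$. Given $W$, the partition $\mu$ lies in a known set of at most $d+|W|^k=O(dn^{k^2\delta})$ points. Apply \eqref{eq:chernoff} with $q=n^{-\varepsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Since $d<\binom{n+k}n\le(e(1+c))^n$, it is enough to show that
\[
\log p^n_d\le\log b^n_d+o\Big(\frac d{1+c}\Big).
\]
If $k\ge n^{1-o(1)}$, then $S\le n^{o(1)}d/(1+c)$ and $d\ell/k=S\ell/n$, so this follows from Propositions \ref{prop:lower} and \ref{prop:large}.

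After passing to a subsequence, we may therefore assume that $k\le n^{1-\gamma}$ and that Proposition \ref{prop:core} applies. Note that $k\ge2$ because $d>n$. By \eqref{eq:Lambda} we have $\gamma\ell/2-O(1)\le\Lambda\le\ell$. Fix $\varepsilon<\gamma/10$, and take $\delta<\gamma/4$ as in Proposition \ref{prop:core}. Then $d\le n^{-\delta}G(d)$, and Lemma \ref{lem:scan} shows that for some $j=j(n)\in[1,d]$
\begin{equation}\label{eq:upper}
\log b^n_d\le\log p^n_d\le\varepsilon j\ell+\log\binom{G(j)+\lceil2n^{-\delta}G(d)\rceil}{d-j}+o(d).
\end{equation}
It remains to remove the perturbation from the binomial coefficient and to prove that $j\ell=O(d)$.

By \eqref{eq:chernoff}, the right-hand side of \eqref{eq:upper} is at most
\[
\varepsilon j\ell+(d-j)\log\frac{G(j)+2n^{-\delta}G(d)}d+O(d).
\]
The left-hand side is $(1+o(1))d\Lambda$ by Proposition \ref{prop:leading}. This forces $j=o(d)$ and $G(j)\ge n^{-o(1)}G(d)$. Hence \eqref{eq:upper} becomes
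\begin{equation}\label{eq:upper2}
\log b^n_d\le\log p^n_d\le\varepsilon j\ell+\log\binom{G(j)}{d-j}+o(d).
\end{equation}
Now compare $j$ with $j'=\lceil j/2\rceil$. By \eqref{eq:stirling} and the last assertion of Lemma \ref{lem:G},
\[
\log b^n_d\ge\log\binom{G(j')}{d-j'}\ge\log\binom{G(j)}{d-j}+(1-o(1))\frac{j\Lambda}2-d\log200-o(d).
\]
Together with \eqref{eq:upper2} this gives $(\gamma/4-\varepsilon-o(1))\,j\ell\le6d$, so $j\ell\le41d/\gamma$. Substituting in \eqref{eq:upper2}, we get $\log p^n_d\le\log b^n_d+41\varepsilon d/\gamma+o(d)$. As $\varepsilon$ is arbitrarily small, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:B}}
In case (1) we may assume that $k$ is constant, and then $\alpha\in[k-1,k]$. By \eqref{eq:Lambda} we have $\Lambda\sim\max(k-\alpha,\alpha/k)\,\ell$, and Proposition \ref{prop:leading} applies. If $\alpha$ is a positive integer, both admissible values of $a$ give the coefficient $1$.

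In case (2) we have $k\to\infty$. If $c\to0$, then $N_k/d\le1/c$ and $\log d\sim k\log(1/c)$. So $\Lambda\sim\log(1/c)\sim\sigma(c)$, and Proposition \ref{prop:leading} applies again. If $c$ is bounded away from $0$, then $\sigma(c)d$ has order $S$, and we use Propositions \ref{prop:lower} and \ref{prop:large}.\qed

\begin{corollary}\label{cor:typical}
Suppose that $\log d/\log n\to\alpha\in(a-1,a)$. With probability tending to $1$, all but $o(d)$ boxes of a uniformly random partition of size $d$ have degree $a$ if $\alpha<a^2/(a+1)$, and degree $a+1$ if $\alpha>a^2/(a+1)$.
\end{corollary}

\begin{proof}
Split the string of answers in the proof of Lemma \ref{lem:scan} into four blocks, for the degrees $<a$, $a$, $a+1$ and $>a+1$. Their lengths are at most $d$, $n^a$, $2d^{1+1/a}$ and $2d^{1+1/(a+1)}$. The logarithm of the number of partitions with $u_1,\dots,u_4$ boxes in these ranges is therefore at most
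\[
\Big((a-\alpha)u_2+\frac\alpha a u_3+\frac\alpha{a+1}u_4+o(d)\Big)\ell .
\]
Compare this with Theorem \ref{thm:B}(1).
\end{proof}

\section{MacMahon's discrepancy}

\subsection{Proof of Theorem \ref{thm:D}}
Call a nonzero point of $\BN^n$ \emph{reduced} if its first nonzero coordinate is $1$, and define its \emph{weight} to be its degree plus one.

\begin{prop}\label{prop:model}
The number $\pi^n_d$ counts the multisets of reduced points of $\BN^n$ of total weight $d$ or $d-1$. The number $\oy^n_d$ counts those in which each of the $n$ coordinates is nonzero on some member. In particular $0\le\oy^n_d\le\pi^n_d$.
\end{prop}

\begin{proof}
The generating function of reduced points by weight is
\[
\sum_{i=1}^nt^2(1-t)^{i-n}=t(1-t)^{1-n}-t+t^2 ,
\]
and the exponents in \eqref{eq:macmahon} are the coefficients of $t(1-t)^{1-n}$. So $F_n(t)$ is $(1-t^2)/(1-t)=1+t$ times the generating function of multisets of reduced points. Inserting or deleting a zero coordinate does not affect being reduced. Sorting multisets by the set of coordinates they use therefore gives the expansion \eqref{eq:refined}.
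\end{proof}

It remains to prove the rationality statement. We have
\begin{equation}\label{eq:logF}
\log F_n(t)=\sum_{i\ge1}\frac{t^i}i(1-t^i)^{1-n}.
\end{equation}
For a linear partition $\nu$ set $\phi_\nu=\prod_i(1-t^{\nu_i})$, and define $\psi_\nu$ by $\phi_\nu^{-1}=1+t\psi_\nu$. Let $z_\nu$ be the order of the centraliser of a permutation of cycle type $\nu$. Exponentiating \eqref{eq:logF} gives $F_n=\sum_\nu z_\nu^{-1}t^{|\nu|}\phi_\nu(1+t\psi_\nu)^n$. Hence, for $r\ge1$,
\begin{equation}\label{eq:ybar}
\oy^r_{r+s+1}=\sum_{1\le|\nu|\le s+1}z_\nu^{-1}\,[t^{s+1-|\nu|}]\,\phi_\nu\psi_\nu^r .
\end{equation}
Let $j=\psi_\nu(0)$, which is the number of parts of $\nu$ equal to $1$. Then
\[
\sum_{r\ge1}\psi_\nu^rw^{r-1}=\sum_{i\ge0}\frac{w^i\,\psi_\nu(\psi_\nu-j)^i}{(1-jw)^{i+1}},
\]
and only the terms with $i\le s+1-|\nu|$ contribute to \eqref{eq:ybar}. If $j\ge1$, the contribution of $\nu$ is a proper fraction whose denominator divides $(1-jw)^{s+2-j}$. If $j=0$, then $|\nu|\ge2$, and the contribution is a polynomial of degree at most $s-2$. The denominator in Theorem \ref{thm:D} equals $\prod_{j=1}^{s+1}(1-jw)^{s+2-j}$. So the numerator is a polynomial of degree at most $\binom{s+2}2+s-2=\binom{s+4}2-7-s$.\qed

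\medskip
For $s=0$ formula \eqref{eq:ybar} gives $e^r_{r+1}=0$. For $s=1$ it gives
\begin{equation}\label{eq:firstdiagonal}
\oy^r_{r+2}=2^{r-1}+r-1,\qquad\text{so that}\qquad e^r_{r+2}=2^{r-1}+r-1-\binom{r+1}2\ge1\quad\text{for }r\ge4 .
\end{equation}

\subsection{Comparison of growth rates}
The ratio $(1-t^i)/(1-t)$ is at least $\max(1,it^{(i-1)/2})$ for $0<t<1$. So, for $n\ge3$, the $i$-th term of \eqref{eq:logF} is at most $i^{-3}$ times the first. It follows that
\begin{equation}\label{eq:piupper}
\log\pi^n_d\le d\log(1/t)+2t(1-t)^{1-n}\qquad(0<t<1).
\end{equation}

\begin{lemma}\label{lem:pilower}
If $n^{1/6}\le d\le\exp(\ell^3)$, then
\[
\frac{\log\pi^n_d}d\ge\log\frac n{\log(nd)}-O\Big(\frac{\log\ell}\ell\Big).
\]
If moreover $d\ge1.1n$, the same bound holds for $(\log\oy^n_d+2n)/d$.
\end{lemma}

\begin{proof}
Let $s=\lceil\log(nd)\rceil$ and $v=\lfloor(d-2)/(s+1)\rfloor$. Take the indicator vectors of any $v$ subsets of $\{1,\dots,n\}$ of size $s$, together with one fixed reduced point which brings the total weight to $d$. By Proposition \ref{prop:model} we get $\pi^n_d\ge\binom ns^v/v!$. So, by \eqref{eq:stirling},
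\[
\log\pi^n_d\ge v\Big(s\log\frac{en}s-\log d-O(\log s)\Big)\ge v(s+1)\Big(\log\frac ns-O\Big(\frac{\log s}s\Big)\Big).
\]
This proves the first claim. If $d\ge1.1n$, then $v\ge v_0:=\lceil n/s\rceil$. There are at most $n^{n+s}/s!^{v_0}$ choices for the first $v_0$ subsets, and at least $n!/s!^{v_0}$ of them cover $\{1,\dots,n\}$. The proportion of covering choices is thus at least $e^{-2n}$.
\end{proof}

The next lemma is where the precision of Theorem \ref{thm:A} is used.

\begin{lemma}\label{lem:window}
Let $n<d\le n^A$, and set
\[
\theta=\frac{\log p^n_d}d-\log\frac n{\log(nd)} .
\]
If $\theta$ is bounded below, then along a subsequence $d$ has the same order as $d_a$, for some integer $1\le a\le A$. If $\theta\ge-o(1)$, then moreover $d\sim d_a$.
\end{lemma}

\begin{proof}
Let $j$ attain the maximum in the definition of $b^n_d$. By Theorem \ref{thm:A} and \eqref{eq:chernoff},
\[
(1-o(1))\,d\ell\le\log\binom{G(j)}{d-j}\le(d-j)\log\frac{G(j)+d}d+d .
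\]
Since $G(j)\le nj$, it follows that $j=o(d)$, $G(j)=dn^{1-o(1)}$ and $j=dn^{-o(1)}$. By Lemma \ref{lem:G}, the relation $G(j)=jn^{1-o(1)}$ forces $j=n^{a+o(1)}$ along a subsequence, for an integer $a$. Then $d=n^{a+o(1)}$, so $1\le a\le A$ and $\log(nd)\sim(a+1)\ell$.

Put $\xi=a!\,j/n^a$ and $s=j\ell/d$. The level of $j$ is $a$ or $a+1$. By \eqref{eq:G}, in the first case $G(j)\sim j(a!\,j)^{1/a}/(a+1)$, and in the second case $G(j)\sim N_{a+1}$. In both cases
\[
G(j)\sim\frac{nj}{a+1}\min(\xi^{1/a},\xi^{-1}).
\]
Theorem \ref{thm:A} and \eqref{eq:stirling} give $d^{-1}\log p^n_d=(1-j/d)\log(G(j)/d)+1+o(1)$. Therefore
\[
\theta=\log\min(\xi^{1/a},\xi^{-1})+1+\log s-(1+o(1))s+o(1).
\]
If $\theta$ is bounded below, then $\xi$ and $s$ stay in a compact subset of $(0,\infty)$. If $\theta\ge-o(1)$, both tend to $1$. To conclude, note that $d/d_a\sim\xi/s$.
\end{proof}

For very large $d$ we shall compare $\sigma(c)$ with the corresponding rate for MacMahon's numbers. Set
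\[
\beta(c)=\frac{(1+c)^{1+c}}{c^c},\qquad\Delta(c)=\sigma(c)+\log\Big(1-\frac1{\beta(c)}\Big).
\]

\begin{lemma}\label{lem:gap}
We have $\Delta(c)>0$ for all $c>0$. Moreover $\Delta(c)\sim(\log2-1/e)/c$ as $c\to\infty$, and $\Delta(c)\sim\log\log(1/c)/\log(1/c)$ as $c\to0$.
\end{lemma}

\begin{proof}
Put $q=e^{-\sigma}$, so that $c=\log(1+q)/\sigma$. We must show that $\beta>1/(1-q)$.

Suppose that $\sigma\ge1$. Then $c\le q$. Also $1/\sigma>1/(e^\sigma-1)=q/(1-q)$. Hence
\[
\log\beta\ge c\log\frac ec\ge\Big(1+\frac1\sigma\Big)\log(1+q)>\frac{q-q^2/2}{1-q}\ge-\log(1-q).
\]
Suppose that $\sigma\le1$. The classical inequality between the logarithmic and identric means of $c$ and $1+c$ says that $\beta'(c)=\beta(c)\log(1+1/c)\ge e$. So $\beta\ge1+ec$. Using $\log(1+q)\ge q\log2$, $\sigma\le(1-q)/\sqrt q$ and $q\ge1/e$, we get
\[
ec\ge\sqrt e\,\log2\cdot\frac q{1-q}>\frac q{1-q},
\]
as required.

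As $c\to\infty$ we have $\sigma\sim(\log2)/c$ and $\beta\sim ec$. As $c\to0$ we have $\sigma=\log(1/c)-\log\log(1/c)+o(1)$, while $q$ and $1-1/\beta$ are equal to $c\sigma$ and $c\log(e/c)$ up to factors $1+O(c\log(1/c))$. The two asymptotic formulas follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Recall that $y^n_d\le p^n_d$ and $\oy^n_d\le\pi^n_d$. So $\oy^n_d>p^n_d$ implies that $\pi^n_d-p^n_d$ and $e^n_d$ are both positive, and $y^n_d>\pi^n_d$ implies that both are negative. We also have
\begin{equation}\label{eq:crude}
y^{d-1-s}_d\le d^{2s},
\end{equation}
because such a partition is obtained from the origin and the unit vectors by adding $s$ boxes one at a time.

\smallskip
\underline{Step I: part (1) for $d\le n$.} Let $6\le d\le n^{1/6}$. By \eqref{eq:refined}, \eqref{eq:firstdiagonal} and \eqref{eq:crude},
\[
\pi^n_d-p^n_d\ge\binom n{d-2}\Big(1-\sum_{s\ge2}d^{2s}(2d/n)^{s-1}\Big)>0 .
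\]
Let $n^{1/6}\le d\le n$. A partition of size $d$ uses at most $d-1$ coordinates, so $p^n_d\le\binom n{d-1}p^{d-1}_d$. Lemma \ref{lem:window}, applied in dimension $d-1$, gives $(p^{d-1}_d)^{1/d}=o(d/\log d)$. Hence $(p^n_d)^{1/d}=o(n/\ell)$, and $\pi^n_d>p^n_d$ by Lemma \ref{lem:pilower}.

\smallskip
\underline{Step II: part (1) for $d>n$.} Lemma \ref{lem:window} gives $\limsup\theta<0$, so $\pi^n_d>p^n_d$ by Lemma \ref{lem:pilower}. If $d\ge1.1n$, we may assume that either $n/d\to0$ or $d=O(n)$, and in the latter case $\theta\to-\infty$. In both cases Lemma \ref{lem:pilower} gives $\oy^n_d>p^n_d$.

It remains to show that $e^n_d>0$ for $d=n+1+s$ with $1\le s\le n/10$. A partition of the set $\{1,\dots,n\}$ into $s+1$ blocks gives a multiset of reduced points of weight $d$. So $\oy^n_d\ge(s+1)^{n-s-1}$. Since $\log(s+1)/s$ is decreasing,
\[
(n-s-1)\log(s+1)\ge8s\log(n/10)>2s\log d ,
\]
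and we conclude by \eqref{eq:crude}.

\smallskip
\underline{Step III: part (2).} Let $d=d_a$ and $j=N_{<a+1}$, so that $d=j\ell(1+O(1/n))$ and $N_{a+1}=nj/(a+1)$. We have $y^n_d\ge\binom{N_{a+1}}{d-j}$. By \eqref{eq:stirling},
\[
\frac{\log y^n_d}d\ge\Big(1-\frac1\ell\Big)\log\frac{en}{(a+1)(\ell-1)}-O(n^{-1/2})=\log\frac n{(a+1)\ell}+\frac{\log\ell+O(1)}\ell .
\]
Apply \eqref{eq:piupper} with $nt=(a+1)\ell-\log\ell$. Then $t(1-t)^{1-n}=O(n^a)=O(d/\ell)$, and so
\[
\frac{\log\pi^n_d}d\le\log\frac n{(a+1)\ell}+\frac1{a+1}\cdot\frac{\log\ell+O(1)}\ell .
\]
Since $a\ge1$, we get $y^n_d>\pi^n_d$.

\smallskip
\underline{Step IV: part (3).} Fix a small $\kappa>0$, and set
\[
k=\Big\lfloor\frac{\kappa\ell^2}{\log\ell}\Big\rfloor,\qquad m=\Big\lfloor n\Big(1-\frac\ell{2k}\Big)\Big\rfloor,\qquad d=N_k(m).
\]
Then $d=N_kn^{-1/2+o(1)}$. So $d$ has level $k$, and $\log d\sim\kappa\ell^3/\log\ell$. By \eqref{eq:G} and \eqref{eq:mac} we have $G(j)\le N_k+jm/k$ for all $j\le d$.

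By Lemma \ref{lem:sharp}(1) we may apply Lemma \ref{lem:core} with $L=\lceil\ell\rceil$ and $T=\ell^3$. There are at most $\ell^{8j}\exp(4d/\ell^3)$ cores of size $j$, and $N_k+d\le S/T$. Lemma \ref{lem:scan} and \eqref{eq:chernoff} give, for $0<q\le1$,
\[
p^n_d\le q^{-d}\exp\Big(\frac{4d}{\ell^3}+\frac{2qS}T\Big)\sum_{j=1}^d\big(\ell^8q\,e^{qm/k}\big)^j .
\]
Choose $q=\frac km\log\frac n{k\ell^{10}}$, which is at most $2c\ell$. Then $\ell^8q\,e^{qm/k}\le2/\ell$ and $qS/T\le2d/\ell^2$. Therefore
\[
\frac{\log p^n_d}d\le\log\frac1q+O(\ell^{-2})\le\log\frac n{k\ell}-\frac\ell{2k}+O\Big(\frac{\log\ell}\ell\Big).
\]
On the other hand $\log(nd)\le(k+1)\ell$, so Lemma \ref{lem:pilower} gives
\[
\frac{\log\oy^n_d}d\ge\log\frac n{k\ell}-O\Big(\frac{\log\ell}\ell\Big).
\]
For large $n$ the implied constants do not depend on $\kappa$. Since $\ell/k\ge\log\ell/(\kappa\ell)$, we get $\oy^n_d>p^n_d$ when $\kappa$ is a small enough absolute constant.

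\smallskip
\underline{Step V: part (4).} Since $d\le(n+1)^k$, the hypothesis gives $k\ge C_2\ell^2/(2\log\ell)$. Define $t$ by $(1-t)^{-n}=d/n$. By \eqref{eq:level} and Stirling's formula, $1-t=\beta(c)^{-1}(1+O(\ell/n))$. As $\beta(c)\ge1+c$, this yields $t=(1-1/\beta(c))(1+O(\ell/k))$ and $t(1-t)^{1-n}=O(d/k)$. By \eqref{eq:piupper} and Proposition \ref{prop:lower},
\[
\frac{\log y^n_d-\log\pi^n_d}d\ge\Delta(c)-O\Big(\frac\ell k\Big),
\]
with an absolute implied constant. By Lemma \ref{lem:gap} there are absolute constants $c_0,c_1>0$ such that $\Delta(c)\ge\log\ell/(2\ell)$ for $1/n\le c\le c_0$, and $\Delta(c)\ge c_1n/k$ for $c\ge c_0$. So $y^n_d>\pi^n_d$ when $C_2$ is large enough.\qed

\begin{example}\label{ex:explicit}
Take $n=300$, $d=1591$ and $t=1/34$. Choosing $1290$ of the $45150$ points of degree $2$ gives $y^n_d\ge\binom{45150}{1290}$. The largest term in the expansion of $(1+t)^{45150}$ is the one of degree $1290$. Therefore
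\[
\log(y^n_dt^d)\ge45150\log\frac{35}{34}-301\log34-\log45151>236 .
\]
By \eqref{eq:logF}, we have $\log(\pi^n_dt^d)\le\log F_n(t)\le\frac1{34}\big(\frac{34}{33}\big)^{299}+0.01<222$. Hence $p^{300}_{1591}>\pi^{300}_{1591}$ and $e^{300}_{1591}<0$.
\end{example}

\section{Conjectures}

Theorem \ref{thm:C} leaves open the width of the intervals around the points $d_a$, and the constant in the position of the last sign change. Comparing $b^n_d$ with $\pi^n_d$ suggests the following answers. The error term in Theorem \ref{thm:A} is too large to prove them.

\begin{conjecture}
As $n\to\infty$, the largest $d$ with $\pi^n_d>p^n_d$ satisfies $\log d\sim(\log n)^3/\log\log n$. For fixed $a\ge1$, the sizes $d\in[d_a/2,2d_a]$ with $\pi^n_d<p^n_d$ form an interval with endpoints
\[
d_a\left(1\pm(1+o(1))\sqrt{\frac{2a}{a+1}\cdot\frac{\log\log n}{\log n}}\right).
\]
\end{conjecture}

\end{document}
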